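\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CDH}{\mathsf{CDH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MAc}{\mathsf{MA}(\mathrm{countable})}
\newcommand{\Gd}{\mathsf{G_\delta}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{One or continuum many types of countable dense sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in $\ZFC$ that every h-homogeneous separable metrizable space has either exactly one or exactly $\cccc$ types of countable dense subsets. No definability is assumed. In particular, the dichotomy holds for all filters and for all countable products of h-homogeneous spaces. Homogeneity is not enough: assuming Martin's Axiom for countable posets, for every cardinal $\kappa$ with $1\leq\kappa<\cccc$ we construct a connected homogeneous space with exactly $\kappa$ types.
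\end{abstract}

\maketitle

\section{Introduction}

All spaces are separable and metrizable, and finite sets count as countable. We write $\HH(X)$ for the homeomorphism group of $X$. Two countable dense subsets $D$ and $E$ of $X$ have the same \emph{type} if $h[D]=E$ for some $h\in\HH(X)$. There are at most $\cccc$ types, and $X$ is \emph{countable dense homogeneous} ($\CDH$) if there is only one. See \cite{survey} for an overview of the subject and \cite{kechris} for descriptive set theory.

How many types can a homogeneous space have if it is not $\CDH$? The study of spaces with few types began in \cite{hvm}, where the following was obtained.

\begin{theorem}[Hru\v{s}\'ak, van Mill]
A homogeneous locally compact space with countably many types is $\CDH$. A Borel space with fewer than $\cccc$ types is Polish.
\end{theorem}

Beyond the definable spaces, the known results give sufficient conditions for having $\cccc$ types (see \cite[Theorem 4.5]{hvm} and \cite{kmz}). The best understood examples are the filters on $\omega$, viewed as subspaces of $2^\omega$. Filters are assumed to be proper and to contain the cofinite sets. The next theorem is from \cite{kmz}.

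\begin{theorem}[Kunen, Medini, Zdomskyy]\label{filters}
A filter is $\CDH$ if and only if it is a non-meager P-filter. If $\mathfrak{u}<\mathfrak{g}$, then every other filter has $\cccc$ types.
\end{theorem}

The same problem arises for products. Medini \cite{medini} constructed, under Martin's Axiom, a zero-dimensional $\CDH$ space $X$ whose square is not $\CDH$. He asked which numbers of types are possible for such a square \cite[Question 1.8]{medini}. Hevessy \cite{hevessy} showed in $\ZFC$ that $\cccc$ is possible.

A non-empty zero-dimensional space is \emph{h-homogeneous} if it is homeomorphic to each of its non-empty clopen subspaces. Our main result, proved in \S3, rules out intermediate numbers of types for all these spaces. It also shows that their countable dense homogeneity only has to be checked somewhere.

\begin{theorem}\label{main}
For an h-homogeneous space $X$, the following are equivalent.
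\begin{enumerate}
\item $X$ is $\CDH$.
\item $X$ has fewer than $\cccc$ types of countable dense subsets.
\item For all countable dense $D,D'\subseteq X$ there are non-empty open $U,U'\subseteq X$ and a homeomorphism $h:U\longrightarrow U'$ with $h[D\cap U]=D'\cap U'$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{sums}
A space with an open h-homogeneous subspace that is not $\CDH$ has $\cccc$ types. Hence every topological sum of h-homogeneous spaces has either $1$ or $\cccc$ types.
\end{corollary}

Filters are h-homogeneous (we recall why in \S3), so the assumption $\mathfrak{u}<\mathfrak{g}$ in Theorem \ref{filters} is not needed.

\begin{corollary}\label{filtercor}
Every filter that is not a non-meager P-filter has $\cccc$ types. In particular, so does every ultrafilter that is not a P-point.
\end{corollary}

Products of h-homogeneous spaces are h-homogeneous \cite{hhom}. This gives the following.

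\begin{corollary}
Every countable product of h-homogeneous spaces has either $1$ or $\cccc$ types. If $X$ is a topological sum of h-homogeneous spaces, then $X^2$ has either $1$ or $\cccc$ types.
\end{corollary}

For such $X$, the only possible answer to Medini's question is therefore $\cccc$. We do not settle his question for arbitrary zero-dimensional spaces.

Our second result shows that the behaviour of connected spaces can be as different as possible. A space is \emph{strongly $n$-homogeneous} if every bijection between two of its $n$-element subsets extends to a homeomorphism. A subset of a Polish space is \emph{Bernstein} if both it and its complement meet every non-empty perfect set.

\begin{theorem}\label{example}
Assume $\MAc$, and let $\kappa$ be a cardinal with $1\leq\kappa<\cccc$. Then there is a connected Bernstein set $X\subseteq\CCC^2$ that is strongly $n$-homogeneous for every $n$ and has exactly $\kappa$ types of countable dense subsets.
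\end{theorem}

Since $\MAc$ is compatible with an arbitrarily large continuum, $\ZFC$ puts no restriction on the number of types of a homogeneous space other than the bound $\cccc$. The example is prepared in \S4, built in \S5 and checked in \S6. As in \cite{bb} and \cite{medini}, we add the homeomorphisms that we want and use Lavrentiev's theorem to destroy the others. Connected $\CDH$ spaces with few homeomorphisms were built under the Continuum Hypothesis by Saltsman \cite{saltsman}. The new task here is to keep prescribed dense sets inequivalent while all the others are absorbed.

The following questions remain open.

\begin{question}
Does every homogeneous zero-dimensional space have either $1$ or $\cccc$ types? What about strongly locally homogeneous spaces?
\end{question}

\begin{question}
Is there, in $\ZFC$, a homogeneous space with exactly two types?
\end{question}

\section{A result of Knaster and Reichbach}

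We will use the extension technique of \cite{kr}, in the form given in \cite[Lemma 3.2.2]{vanengelen}. It has been applied to countable dense homogeneity before, for instance in \cite{hhvm}.

\begin{theorem}[Knaster, Reichbach]\label{kr}
Let $F$ and $G$ be non-empty closed nowhere dense subsets of a zero-dimensional space $X$, and let $f:F\longrightarrow G$ be a homeomorphism. Then there are partitions $\{V_n:n\in\omega\}$ of $X\setminus F$ and $\{W_n:n\in\omega\}$ of $X\setminus G$ into non-empty clopen subsets of $X$ such that
$$
f\cup\bigcup_{n\in\omega}h_n\in\HH(X)
$$
for every choice of homeomorphisms $h_n:V_n\longrightarrow W_n$.
\end{theorem}

\section{The dichotomy}

A compact h-homogeneous space is a singleton or a Cantor set, so it is $\CDH$. We may therefore fix a non-compact h-homogeneous space $X$. It has no isolated points, and none of its non-empty open subsets is compact. Fix a countable base $\BB$ for $X$ that is an algebra of clopen sets.

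Given $D,Z\subseteq X$, we write $D|Z$ for the pair $(Z,D\cap Z)$. We write $D|Z\approx D'|Z'$ if some homeomorphism from $Z$ onto $Z'$ maps $D\cap Z$ onto $D'\cap Z'$.

The plan is to compare every countable dense set with one that looks the same everywhere.

\begin{lemma}\label{uniform}
There is a countable dense $E\subseteq X$ such that $E|U\approx E|X$ for every non-empty open $U\subseteq X$.
\end{lemma}
\begin{proof}
Choose a homeomorphism $f_B:X\longrightarrow B$ for each non-empty $B\in\BB$. Let $E$ be a countable dense set that is closed under all the maps $f_B$ and $f_B^{-1}$. Then $E|B\approx E|X$ for all such $B$.

A non-empty open set $U$ is not compact, so it is a union of members of $\BB$ no finitely many of which cover it. By taking differences, we partition $U$ into infinitely many non-empty members of $\BB$. Thus $E|U$ is the sum of $\omega$ copies of $E|X$. This applies to $U=X$ as well.
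\end{proof}

Fix such a set $E$. For a countable dense $D\subseteq X$, define
$$
R(D)=\bigcup\{U\subseteq X:U\text{ is open and }D|U\approx E|X\}.
$$
Clearly $h[R(D)]=R(h[D])$ for every $h\in\HH(X)$.

\begin{lemma}\label{local}
If $U\subseteq R(D)$ is open and non-empty, then $D|U\approx E|X$.
\end{lemma}
\begin{proof}
Partition $U$ into countably many non-empty clopen sets $V$, each contained in one of the sets whose union is $R(D)$. By Lemma \ref{uniform}, each $D|V\approx E|X$. Partition $X$ into the same number of non-empty clopen sets, and match the pieces using Lemma \ref{uniform} again.
\end{proof}

The next lemma is the key step. It spreads any failure of countable dense homogeneity over the whole space.

\begin{lemma}\label{spread}
If $X$ is not $\CDH$, then there is a countable dense $D^\ast\subseteq X$ with $R(D^\ast)=\varnothing$.
\end{lemma}
\begin{proof}
Choose $D$ whose type differs from that of $E$. The closed set $F=X\setminus R(D)$ is non-empty by Lemma \ref{local}. If $F$ contains some non-empty $B\in\BB$, then $D^\ast=f_B^{-1}[D\cap B]$ works. So assume that $F$ is nowhere dense.

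We claim that
\begin{equation}\label{nocopy}
\text{no closed nowhere dense }G\subseteq X\text{ satisfies }D|F\approx E|G.\tag{$\ast$}
\end{equation}
Otherwise, apply Theorem \ref{kr} to a homeomorphism $f:F\longrightarrow G$ with $f[D\cap F]=E\cap G$. Since $V_n\subseteq R(D)$, Lemmas \ref{local} and \ref{uniform} give $D|V_n\approx E|X\approx E|W_n$ for each $n$. Choosing the maps $h_n$ accordingly, we obtain a homeomorphism of $X$ that maps $D$ onto $E$, a contradiction.

Enumerate the non-empty members of $\BB$ as $\{B_n:n\in\omega\}$. We choose closed nowhere dense sets $F_n$ and points $d_n$ by recursion. At stage $n$, take a non-empty $C_n\in\BB$ such that $C_n\subseteq B_n$ and $C_n$ misses $F_m\cup\{d_m\}$ for all $m<n$. Let $F_n=f_{C_n}[F]$, and pick $d_n\in C_n\setminus F_n$. Set
$$
D^\ast=\{d_n:n\in\omega\}\cup\bigcup_{n\in\omega}f_{C_n}[D\cap F].
$$
This set is countable and dense. The sets $F_n$ are pairwise disjoint and contain no $d_m$, so $D^\ast|F_n\approx D|F$ for every $n$. Every non-empty open set $U$ contains some $F_n$, which is closed and nowhere dense in $U$. By $(\ast)$, we cannot have $D^\ast|U\approx E|X$.
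\end{proof}

\begin{lemma}\label{code}
Assume that $X$ is not $\CDH$. For every non-empty closed nowhere dense $Z\subseteq X$ there is a countable dense $D_Z\subseteq X$ such that $Z$ is the boundary of $R(D_Z)$.
\end{lemma}
\begin{proof}
Fix a compatible metric. Partition $X\setminus Z$ into non-empty clopen subsets $V_n$ of $X$ such that the diameter of $V_n$ is at most its distance from $Z$. Since $Z$ is nowhere dense, every neighborhood of a point of $Z$ contains some $V_n$. Split each $V_n$ into two non-empty clopen sets $V_n^0$ and $V_n^1$, and let $U^i=\bigcup_nV_n^i$. Then $U^0$ and $U^1$ are disjoint open sets, and each has boundary $Z$.

Let $D_Z=(E\cap U^0)\cup(D^\ast\cap U^1)$, where $D^\ast$ is given by Lemma \ref{spread}. The open set $R(D_Z)$ contains $U^0$. It misses $U^1$ by Lemma \ref{local} and the choice of $D^\ast$, hence it also misses $Z$. So $R(D_Z)=U^0$.
\end{proof}

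The last ingredient is a version of the classical construction of $\cccc$ countable spaces from \cite{ms}.

\begin{lemma}\label{many}
There are $\cccc$ pairwise non-homeomorphic non-empty closed nowhere dense subsets of $X$.
\end{lemma}
\begin{proof}
Partition $X$ into non-empty clopen sets $X_n$ for $n\in\omega$, and fix $n$. Let $K_n$ be the ordinal space $\omega^n+1$, which is compact and whose points have maximum Cantor--Bendixson rank $n$. Since $X$ has no isolated points, every non-empty open set contains a copy of $K_n$.

Choose $z_n\in X_n$ and pairwise disjoint non-empty clopen sets $C_k\subseteq X_n\setminus\{z_n\}$ that converge to $z_n$. Partition each $C_k$ into infinitely many non-empty clopen sets, and choose a copy of $K_n$ in each piece. Let $Z_n$ consist of $z_n$ and all these copies. Then $Z_n$ is closed and scattered. The point $z_n$ has rank $n+1$, and it is the only point without a compact neighborhood in $Z_n$.

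For non-empty $A\subseteq\omega$, the set $Z_A=\bigcup_{n\in A}Z_n$ is closed and scattered, hence nowhere dense in $X$. The ranks of its points without compact neighborhoods form the set $\{n+1:n\in A\}$. So the homeomorphism type of $Z_A$ determines $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (1) obviously implies the other two. Assume that (1) fails. By Lemmas \ref{uniform} and \ref{spread}, the sets $D^\ast$ and $E$ violate (3). If $h\in\HH(X)$ maps $D_Z$ onto $D_{Z'}$, then it maps $R(D_Z)$ onto $R(D_{Z'})$, hence $Z$ onto $Z'$. So Lemmas \ref{code} and \ref{many} yield $\cccc$ types, and (2) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sums}]
Let $X$ be an open h-homogeneous subspace of $Y$ that is not $\CDH$. Let $X'$ be the union of all open subsets of $Y$ that are homeomorphic to $X$. Then $X'$ is invariant under $\HH(Y)$. It is zero-dimensional, and it is a countable topological sum of copies of non-empty open subsets of $X$. So $X'$ is homeomorphic to $X$ by Lemma \ref{uniform}. Take $\cccc$ countable dense subsets of $X'$ of distinct types, and add to each of them a countable dense subset of $Y\setminus X'$. The resulting sets have distinct types in $Y$. The second statement follows because a topological sum of $\CDH$ spaces is $\CDH$.
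\end{proof}

\begin{proof}[Proof of Corollary \ref{filtercor}]
By Theorems \ref{filters} and \ref{main}, it suffices to recall why a filter $\mathcal{F}$ is h-homogeneous. The cofinite filter is homeomorphic to the rationals. Any other filter has a coinfinite element, so it has $2^\omega$ as a factor. The same is true of the trace $C$ of $\mathcal{F}$ on any cylinder. As $\mathcal{F}$ is a finite sum of copies of $C$, it follows that $C$ is homeomorphic to $\mathcal{F}$. Every non-empty open subset of $\mathcal{F}$ is non-compact, hence a disjoint union of infinitely many such traces. So all these open sets are homeomorphic.
\end{proof}

\section{Generic automorphisms}

Let $\Aut$ be the group of holomorphic automorphisms of $\CCC^2$. With the compact-open topology, it is a Polish group. If $\gamma,\gamma'\in\Aut$ are distinct, then $\{x:\gamma(x)=\gamma'(x)\}$ is closed and nowhere dense, and it has countable intersection with every complex line that it does not contain. This is our reason for working with holomorphic maps.

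The first two lemmas are standard. In particular, Rosay and Rudin \cite{rr} showed that $\Aut$ acts transitively on countable dense sets.

\begin{lemma}\label{move}
Let $x\in\CCC^2\setminus\{y^1,\ldots,y^k\}$, and let $W$ be a neighborhood of $\id$ in $\Aut$. If $\tilde x$ and $\tilde y^1,\ldots,\tilde y^k$ are sufficiently close to $x$ and $y^1,\ldots,y^k$, then some $u\in W$ maps $x$ to $\tilde x$ and fixes each $\tilde y^j$.
\end{lemma}
\begin{proof}
After a linear change of coordinates, $x$ differs from each $y^j$ in both coordinates. Set
$$
p(z)=\prod_j\frac{z-\tilde y^j_1}{x_1-\tilde y^j_1}\qquad\text{and}\qquad q(z)=\prod_j\frac{z-\tilde y^j_2}{\tilde x_2-\tilde y^j_2}.
$$
Let $u$ be the shear $(z_1,z_2)\mapsto(z_1,z_2+(\tilde x_2-x_2)p(z_1))$ followed by the shear $(z_1,z_2)\mapsto(z_1+(\tilde x_1-x_1)q(z_2),z_2)$. It has the required values, and it tends to $\id$ as $\tilde x\to x$ and $\tilde y^j\to y^j$.
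\end{proof}

Thus the pointwise stabilizer of a finite set $F$ has open orbits on the connected set $\CCC^2\setminus F$, so it acts transitively there. It follows that every finite injective partial map of $\CCC^2$ extends to a member of $\Aut$.

For the rest of this section, fix countable dense sets $D,E\subseteq\CCC^2$, and let
$$
\HH(D,E)=\{h\in\Aut:h[D]=E\}.
$$
Its basic open sets will be those of the form $\{h\in W\cap\HH(D,E):h\upharpoonright F=h_0\upharpoonright F\}$, where $W\subseteq\Aut$ is open, $F\subseteq D$ is finite and $h_0\in\HH(D,E)$. This topology is Polish, because $h\mapsto(h,h\upharpoonright D)$ identifies $\HH(D,E)$ with a $\Gd$ subset of $\Aut\times E^D$, where $E$ is discrete.

\begin{lemma}\label{approx}
Let $g\in\Aut$, and let $F\subseteq D$ be finite with $g[F]\subseteq E$. Then every neighborhood of $g$ in $\Aut$ contains some $h\in\HH(D,E)$ that agrees with $g$ on $F$.
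\end{lemma}
\begin{proof}
Go back and forth. By Lemma \ref{move}, an arbitrarily small change of $g$ that keeps its values on a given finite set will send one more prescribed point of $D$ into $E$. Similarly, one can make the inverse send one more prescribed point of $E$ into $D$. If the changes are small enough in a complete metric on $\Aut$, the limit is as required.
\end{proof}

A \emph{reduced word} over a subgroup $\Gamma$ of $\Aut$ is an expression
$$
w=\gamma_n\xi^{\eps_n}\cdots\gamma_1\xi^{\eps_1},
$$
where $n\geq1$, $\gamma_i\in\Gamma$, $\eps_i\in\{1,-1\}$, and $\gamma_i\neq\id$ whenever $i<n$ and $\eps_{i+1}=-\eps_i$. Substituting $h$ for $\xi$ gives an automorphism $w_h$. Every element of $\langle\Gamma\cup\{h\}\rangle$ has the form $\gamma_0$ or $w_h\gamma_0$, with $\gamma_0\in\Gamma$ and $w$ reduced.

The \emph{$h$-path} of a point $a_1$ is given by $b_i=h^{\eps_i}(a_i)$ and $a_{i+1}=\gamma_i(b_i)$, so that $a_{n+1}=w_h(a_1)$. Step $i$ is \emph{free} if $\eps_i=1$ and $a_i\notin D$, or $\eps_i=-1$ and $a_i\notin E$. An initial part of the path that has no free steps stays the same on a neighborhood of $h$ in $\HH(D,E)$.

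\begin{lemma}\label{avoid}
Let $w$ be a reduced word, $h_0\in\HH(D,E)$ and $a_1\in\CCC^2$. Let $F\subseteq D$ and $Z\subseteq\CCC^2$ be finite. Assume that $a_1\notin F$ if $\eps_1=1$, and $a_1\notin h_0[F]$ if $\eps_1=-1$. Then every neighborhood of $h_0$ in $\Aut$ contains some $h\in\HH(D,E)$ that agrees with $h_0$ on $F$ and whose path satisfies $b_1,a_2,\ldots,b_n,a_{n+1}\notin Z$.
\end{lemma}
\begin{proof}
We make $n$ small changes to an automorphism $g$, starting from $g=h_0$. We also keep a finite map $\sigma\subseteq g$ of values that will not be changed again, starting from $\sigma=h_0\upharpoonright F$. Before step $i$ we will have $a_i\notin\dom(\sigma^{\eps_i})$.

By Lemma \ref{move}, a small change of $g$ that keeps $\sigma\subseteq g$ can give $b_i=g^{\eps_i}(a_i)$ any value in some non-empty open set. Choose this value so that
$$
b_i,\gamma_i(b_i)\notin Z\cup\dom(\sigma)\cup\ran(\sigma)\cup\{a_i\},
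$$
and so that $\gamma_i(b_i)\neq b_i$ unless $\gamma_i=\id$. Add the pair $(a_i,b_i)$ to $\sigma^{\eps_i}$. If $i<n$, then $a_{i+1}\notin\dom(\sigma^{\eps_{i+1}})$, because $w$ is reduced.

In the end, the $g$-path avoids $Z$ as required. This is an open condition in $\Aut$, so Lemma \ref{approx} completes the proof.
\end{proof}

\begin{corollary}\label{fresh}
Let $w$ be a reduced word and let $a,y\in\CCC^2$. If the first step of the path of $a$ is free, then $\{h\in\HH(D,E):w_h(a)\neq y\}$ is open and dense.
\end{corollary}

We write $S=^\ast S'$ if $S\mathbin{\triangle}S'$ is finite. The next lemma says that a generic $h$ creates no unintended equivalences between given dense sets.

\begin{lemma}\label{sets}
Let $w$ be a reduced word, and let $S,S'\subseteq\CCC^2$ be countable and dense. Assume that $S\neq^\ast D$ if $\eps_1=1$, and $S\neq^\ast E$ if $\eps_1=-1$. Then $w_h[S]\neq^\ast S'$ for comeager many $h\in\HH(D,E)$.
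\end{lemma}
\begin{proof}
By symmetry, assume that $\eps_1=1$. If $S\setminus D$ is infinite, then Corollary \ref{fresh} shows that $w_h[S\setminus D]\cap S'=\varnothing$ for comeager many $h$. So assume that $D\setminus S$ is infinite.

Call $z\in S\cup D$ a \emph{witness} for $h$ if exactly one of $z\in S$ and $w_h(z)\in S'$ holds. We need infinitely many witnesses. Fix a finite $K\subseteq S\cup D$ and a non-empty basic open set $U$, given by $W$, $F$ and $h_0\in W$. It is enough to find a non-empty open subset of $U$ in which comeager many maps have a witness outside $K$.

Pick $x\in D\setminus(S\cup F\cup K)$. By Lemma \ref{avoid}, there is $h\in U$ such that the $h$-path of $x$ never returns to $x$. Given a point $s$ and $2\leq i\leq n$, consider the $h$-path of $s$, and let $c_i(s)=a_i$ if $\eps_i=1$ and $c_i(s)=b_i$ if $\eps_i=-1$. So step $i$ uses the value of $h$ at $c_i(s)$. The maps $c_i$ are continuous and $c_i(x)\neq x$. By Lemma \ref{move}, for $s\in S\setminus K$ close enough to $x$, there is $u\in\Aut$ such that $hu\in W$, $u(x)=s$, and $u$ fixes $F$ and all the points $c_i(s)$. Fix such $s$ and $u$. There are three cases.

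\emph{Case 1: the $h$-path of $s$ has a free step.} The path is constant up to its first free step on a neighborhood of $h$. Apply Corollary \ref{fresh} to the rest of the word and to each $y\in S'$. This shows that $s$ is a witness for comeager many maps in that neighborhood.

\emph{Case 2: there is no free step and $w_h(s)\notin S'$.} Then $s$ is a witness for all maps in a neighborhood of $h$.

\emph{Case 3: there is no free step and $w_h(s)\in S'$.} Then $s$ and all the $c_i(s)$ belong to $D$. By Lemma \ref{approx}, the set of $h'\in U$ that agree with $hu$ at $x$ and at all the $c_i(s)$ is non-empty, and it is open. For such $h'$, the $h'$-path of $x$ joins the $h$-path of $s$ after one step. So $w_{h'}(x)\in S'$. Since $x\notin S$, it is a witness for $h'$.
\end{proof}

We will use $\MAc$ only through its equivalent form that no non-empty Polish space is a union of fewer than $\cccc$ meager sets (see \cite[Theorem 7.13]{blass}). Sierpi\'nski's theorem on partitions of continua then has the following well-known extension.

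\begin{lemma}\label{interval}
Assume $\MAc$. If $[0,1]$ is partitioned into fewer than $\cccc$ non-empty closed sets, then the partition has only one member.
\end{lemma}
\begin{proof}
Assume not, and let $L$ be the set of points that are interior to no member. Then $L$ is closed, and it is non-empty by connectedness. Some member $P$ is not nowhere dense in $L$, so $\varnothing\neq I\cap L\subseteq P$ for some relatively open interval $I$. Since $I$ meets $L$, it is not contained in $P$, so it meets another member $P'$. Then $P'\cap I$ has a boundary point in $I$. This point lies in $I\cap L$ but not in $P$, a contradiction.
\end{proof}

\section{The construction}

Assume $\MAc$ and fix $\kappa$ with $1\leq\kappa<\cccc$. Choose pairwise disjoint countable dense subsets $Q=\{z_k:k\in\omega\}$ and $Q_i$, for $i<\kappa$, of $\CCC^2$, where the $z_k$ are distinct. Let $D_i=Q\cup Q_i$. These sets will represent the types. Given a subgroup $\Gamma$ of $\Aut$, write $S\sim_\Gamma S'$ if $\gamma[S]=^\ast S'$ for some $\gamma\in\Gamma$. This is an equivalence relation.

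Fix the following lists, indexed by $\alpha<\cccc$.
\begin{itemize}
\item All pairs $(A_\alpha,s_\alpha)$, where $A_\alpha\subseteq\CCC^2$ is countable and dense and $s_\alpha$ is a finite injective sequence from $A_\alpha$. Each pair appears cofinally often.
\item All continuous injections $g_\alpha:T_\alpha\longrightarrow\CCC^2$, where $\CCC^2\setminus T_\alpha$ is countable.
\item All non-empty perfect sets $P_\alpha\subseteq\CCC^2$.
\end{itemize}

We will define increasing sequences of sets $X_\alpha,Y_\alpha\subseteq\CCC^2$ and of subgroups $\Gamma_\alpha$ of $\Aut$ with the following properties.
\begin{enumerate}
\item\label{small} $|X_\alpha|,|Y_\alpha|,|\Gamma_\alpha|\leq\max\{|\alpha|,\kappa,\omega\}$.
\item\label{disjoint} $X_\alpha$ and $Y_\alpha$ are disjoint and $\Gamma_\alpha$-invariant.
\item\label{apart} $D_i\not\sim_{\Gamma_\alpha}D_j$ whenever $i\neq j$.
\item\label{absorb} If $A_\alpha\subseteq X_\alpha$, then there are $h\in\Gamma_{\alpha+1}$ and $i<\kappa$ such that $h[A_\alpha]=D_i$ and $h(s_\alpha(k))=z_k$ for all $k\in\dom(s_\alpha)$.
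\item\label{kill} Either $g_\alpha$ is the restriction of a member of $\Gamma_{\alpha+1}$, or $g_\alpha(x)\in Y_{\alpha+1}$ for some $x\in X_{\alpha+1}\cap T_\alpha$.
\item\label{bernstein} $P_\alpha$ meets both $X_{\alpha+1}$ and $Y_{\alpha+1}$.
\end{enumerate}

Let $X_0=\bigcup_{i<\kappa}D_i$, $Y_0=\varnothing$ and $\Gamma_0=\{\id\}$. At limit stages we take unions, which preserves (\ref{small})--(\ref{apart}). Now suppose that stage $\alpha$ has been completed.

We first define $\Gamma=\Gamma_{\alpha+1}$. If $A_\alpha\nsubseteq X_\alpha$, let $\Gamma=\Gamma_\alpha$. Otherwise let $D=A_\alpha$. If $D\sim_{\Gamma_\alpha}D_i$ for some $i$, let $E=D_i$. If there is no such $i$, let $E=D_0$. Define
$$
\mathcal{S}=\{\gamma[S]:\gamma\in\Gamma_\alpha\text{ and }S\in\{D\}\cup\{D_i:i<\kappa\}\}.
$$
The maps $h\in\HH(D,E)$ with $h(s_\alpha(k))=z_k$ for all $k$ form an open set. It is non-empty by Lemma \ref{approx} and the remark after Lemma \ref{move}. By $\MAc$ and (\ref{small}), we can choose $h$ in this set so that, for all reduced words over $\Gamma_\alpha$, it lies in
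\begin{itemize}
\item the sets given by Corollary \ref{fresh}, for all applicable $a\in X_\alpha$ and $y\in Y_\alpha$;
\item the sets given by Lemma \ref{sets}, for all applicable $S,S'\in\mathcal{S}$.
\end{itemize}
Let $\Gamma=\langle\Gamma_\alpha\cup\{h\}\rangle$. This takes care of (\ref{absorb}).

We check that no element of $\Gamma$ sends a point of $X_\alpha$ into $Y_\alpha$. By (\ref{disjoint}), it suffices to consider $w_h(a)$ for a reduced word $w$ and $a\in X_\alpha$. Since $D\cup E\subseteq X_\alpha$, the path of $a$ stays in $X_\alpha$ until its first free step. If there is no free step, it ends in $X_\alpha$. If there is one, the choice of $h$, applied to the rest of the word, shows that it ends outside $Y_\alpha$.

Next we check (\ref{apart}) for $\Gamma$. Let $\simeq$ be the smallest equivalence relation that contains $\sim_{\Gamma_\alpha}$ and the pair $(D,E)$. By the choice of $E$, we have $D_i\not\simeq D_j$ for $i\neq j$. So it suffices to prove that $w_h[S]=^\ast S'$ implies $S\simeq S'$, for reduced $w$ and $S,S'\in\mathcal{S}$. Assume that $\eps_1=1$, the other case being symmetric. The choice of $h$ gives $S=^\ast D$. Hence $\gamma_1h[S]=^\ast\gamma_1[E]$, and $S\simeq\gamma_1[E]\in\mathcal{S}$. If $n=1$ we are done. Otherwise the rest of the word sends $\gamma_1[E]$ to a finite modification of $S'$, and we conclude by induction on $n$.

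Let $X'=\Gamma[X_\alpha]$ and $Y'=\Gamma[Y_\alpha]$ be the closures of $X_\alpha$ and $Y_\alpha$ under $\Gamma$. We have seen that they are disjoint. We now turn to (\ref{kill}). Write $g=g_\alpha$, and assume that $g$ is not the restriction of a member of $\Gamma$. The set
$$
N_0=(\CCC^2\setminus T_\alpha)\cup Y'\cup g^{-1}[X']
$$
has size less than $\cccc$. We claim that $g(x)\notin\Gamma[\{x\}]$ for some $x\notin N_0$.

Suppose not. Let $N$ be the union of $N_0$ and all the sets $\{x:\gamma(x)=\gamma'(x)\}$ for distinct $\gamma,\gamma'\in\Gamma$. By $\MAc$, there is a point $p\notin N$. Each complex line through $p$ meets $N$ in fewer than $\cccc$ points. So in each such line, all but fewer than $\cccc$ of the real rays from $p$ miss $N$. Therefore the points $q$ for which the segment $[p,q]$ misses $N$ are dense in $\CCC^2$.

On such a segment, the sets $\{x:g(x)=\gamma(x)\}$ for $\gamma\in\Gamma$ are closed and pairwise disjoint, and they cover it. By Lemma \ref{interval}, only one of them is non-empty. Hence $g(q)=\gamma(q)$, where $\gamma$ is the unique member of $\Gamma$ with $g(p)=\gamma(p)$. By continuity, $g$ is the restriction of $\gamma$. This contradiction proves the claim.

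Fix $x$ as in the claim. Add the $\Gamma$-orbit of $x$ to $X'$ and the $\Gamma$-orbit of $g(x)$ to $Y'$. The two sets remain disjoint, and (\ref{kill}) holds.

Finally, since $|P_\alpha|=\cccc$, we can choose two points of $P_\alpha$ that lie in distinct $\Gamma$-orbits and outside both sets. Add one orbit to each set, and call the results $X_{\alpha+1}$ and $Y_{\alpha+1}$. This gives (\ref{bernstein}) and completes the recursion.

Let $X=\bigcup_{\alpha<\cccc}X_\alpha$ and $\Gamma_\cccc=\bigcup_{\alpha<\cccc}\Gamma_\alpha$.

\section{The verification}

By (\ref{disjoint}), the set $X$ is $\Gamma_\cccc$-invariant and misses every $Y_\alpha$. By (\ref{bernstein}), it is a Bernstein set. In particular, it is dense in $\CCC^2$. A disconnection of $X$ would give a closed subset of $\CCC^2\setminus X$ that separates $\CCC^2$. Such a set would be countable, and no countable set separates $\CCC^2$. So $X$ is connected.

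Let $A$ be a countable dense subset of $X$, and let $s$ be a finite injective sequence from $A$. Since $\cccc$ has uncountable cofinality, there is $\alpha$ such that $(A,s)=(A_\alpha,s_\alpha)$ and $A\subseteq X_\alpha$. By (\ref{absorb}), some homeomorphism of $X$ maps $A$ onto one of the sets $D_i$ and maps $s$ to an initial segment of $(z_k)_{k\in\omega}$. Thus $X$ has at most $\kappa$ types. Every finite subset of $X$ lies in such a set $A$, so $X$ is also strongly $n$-homogeneous for every $n$.

It remains to show that the sets $D_i$ have distinct types. Let $f\in\HH(X)$. By Lavrentiev's theorem \cite[Theorem 3.9]{kechris}, $f$ extends to a homeomorphism $g$ between $\Gd$ subsets of $\CCC^2$. The complement of the domain of $g$ is an $\mathsf{F_\sigma}$ set that misses the Bernstein set $X$, so it is countable. Hence $g=g_\alpha$ for some $\alpha$. Since $g[X]=X$, the second alternative in (\ref{kill}) is impossible. So $f$ is the restriction of a member of $\Gamma_\cccc$, and (\ref{apart}) shows that $f[D_i]\neq D_j$ whenever $i\neq j$. Therefore $X$ has exactly $\kappa$ types, and Theorem \ref{example} is proved.

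\begin{thebibliography}{99}

\bibitem{bb}\textsc{S. Baldwin, R.E. Beaudoin.} Countable dense homogeneous spaces under Martin's axiom. \emph{Israel J. Math.} \textbf{65} (1989), 153--164.

\bibitem{blass}\textsc{A. Blass.} Combinatorial cardinal characteristics of the continuum. \emph{Handbook of Set Theory, vol. 1.} Springer, Dordrecht, 2010, 395--489.

\bibitem{vanengelen}\textsc{F. van Engelen.} \emph{Homogeneous zero-dimensional absolute Borel sets.} CWI Tract 27, Amsterdam, 1986.

\bibitem{hhvm}\textsc{R. Hern\'andez-Guti\'errez, M. Hru\v{s}\'ak, J. van Mill.} Countable dense homogeneity and $\lambda$-sets. \emph{Fund. Math.} \textbf{226} (2014), 157--172.

\bibitem{hevessy}\textsc{M. Hevessy.} Zero-dimensional metrizable CDH space $X$ such that $X^2$ is not CDH. arXiv:2411.17573.

\bibitem{hvm}\textsc{M. Hru\v{s}\'ak, J. van Mill.} Nearly countable dense homogeneous spaces. \emph{Canad. J. Math.} \textbf{66} (2014), 743--758.

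\bibitem{survey}\textsc{M. Hru\v{s}\'ak, J. van Mill.} Open problems on countable dense homogeneity. \emph{Topology Appl.} \textbf{241} (2018), 185--196.

\bibitem{kechris}\textsc{A.S. Kechris.} \emph{Classical descriptive set theory.} Graduate Texts in Mathematics, 156. Springer-Verlag, New York, 1995.

\bibitem{kr}\textsc{B. Knaster, M. Reichbach.} Notion d'homog\'en\'eit\'e et prolongements des hom\'eomorphies. \emph{Fund. Math.} \textbf{40} (1953), 180--193.

\bibitem{kmz}\textsc{K. Kunen, A. Medini, L. Zdomskyy.} Seven characterizations of non-meager P-filters. \emph{Fund. Math.} \textbf{231} (2015), 189--208.

\bibitem{ms}\textsc{S. Mazurkiewicz, W. Sierpi\'nski.} Contribution \`a la topologie des ensembles d\'enombrables. \emph{Fund. Math.} \textbf{1} (1920), 17--27.

\bibitem{hhom}\textsc{A. Medini.} Products and h-homogeneity. \emph{Topology Appl.} \textbf{158} (2011), 2520--2527.

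\bibitem{medini}\textsc{A. Medini.} Products and countable dense homogeneity. arXiv:1307.0184.

\bibitem{rr}\textsc{J.-P. Rosay, W. Rudin.} Holomorphic maps from $\CCC^n$ to $\CCC^n$. \emph{Trans. Amer. Math. Soc.} \textbf{310} (1988), 47--86.

\bibitem{saltsman}\textsc{W.L. Saltsman.} Concerning the existence of a connected, countable dense homogeneous subset of the plane which is not strongly locally homogeneous. \emph{Topology Proc.} \textbf{16} (1991), 137--176.

\end{thebibliography}
\end{document}
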